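\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IK}{\mathbf{K}}
\newcommand{\IQbar}{\overline{\mathbf{Q}}}
\newcommand{\oa}{\mathrm{oa}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Galois Groups of Just Likely Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of an algebraic torus or of an abelian variety with complex multiplication. We intersect $X$ with a torsion coset of complementary dimension and large degree $\Delta$. Away from the anomalous locus the Galois group of the intersection is nearly symmetric: on classes of bounded size it contains a product of alternating groups, each of degree at least $\Delta^{1-\epsilon}$. The exponent $1$ is best possible. We prove the same for a version of Levin's question in the plane, and we describe the intersection points that are expressible by radicals.
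\end{abstract}

\maketitle

\section{Introduction}

A question of Levin concerns the points of a curve $C_1\subset\Gm^N$ that have a power on a second curve $C_2$. If $N\ge3$ such points are unlikely. Bays and Habegger \cite{BH} obtained a finiteness result by showing that their Galois orbits must be large. If $N=2$ they are just likely. One then expects infinitely many, and the problem is to understand how the Galois group permutes them.

In the theory of unlikely intersections one usually asks only for the size of a Galois orbit. In this paper we determine the Galois group itself, up to a small error, for just likely intersections of any dimension.

Let $G$ be either $\Gm^N$ or an abelian variety of dimension $N$ with complex multiplication. We fix a number field $F$ over which $G$ and its endomorphisms are defined. Let $k\subset\IQbar$ be generated over $F$ by the torsion points of $G$. A \emph{coset} is a translate of a connected algebraic subgroup. A \emph{torsion coset} is a translate of such a subgroup by a torsion point; it is defined over $k$.

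Let $X\subset G$ be an irreducible closed subvariety. Following Bombieri, Masser, and Zannier \cite{BMZ07}, an irreducible subvariety $Y\subset X$ is \emph{anomalous} if it lies in a coset $T$ with
\[
\dim Y>\max\{0,\ \dim X+\dim T-N\}.
\]
We write $X^{\oa}$ for $X$ deprived of all anomalous subvarieties. For a curve that lies in no proper coset we have $X^{\oa}=X$.

Suppose $\Gal(\IQbar/k)$ acts on a finite set $\Omega$. We call $\Omega$ \emph{$(c,D)$-alternating} if the following holds. There is an invariant equivalence relation on $\Omega$ whose classes have at most $c$ elements. The set of classes has an invariant partition into parts $\Pi_1,\dots,\Pi_t$, each with at least $D$ elements. Finally, the permutation group induced on the classes contains
\[
\Alt(\Pi_1)\times\cdots\times\Alt(\Pi_t).
\]

\begin{theorem}\label{thm:main}
Let $X\subset G$ be a geometrically irreducible closed subvariety defined over $F$ with $0<\dim X<N$, and let $\epsilon>0$. There are a constant $c$ and a finite set $\Sigma$ with the following property. If $T$ is a torsion coset of dimension $N-\dim X$ and degree $\Delta\ge c$, then
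\[
(X^{\oa}\cap T)\smallsetminus\Sigma\quad\text{is $(c,\Delta^{1-\epsilon})$-alternating.}
\]
If $G=\Gm^N$ we may replace $\Delta^{1-\epsilon}$ by $\Delta/(\log\Delta)^c$.
\end{theorem}

By B\'ezout's Theorem $X^{\oa}\cap T$ has at most $\Delta\deg X$ points. So the exponent cannot be improved. In a torus the number of parts, and with it the number of Galois orbits, is at most a power of $\log\Delta$. No torsion coset of large degree is excluded, and $c$ does not depend on the orders of the torsion points of $T$.

We cannot replace $X^{\oa}$ by $X$. Indeed, all intersection points of $\Gm\times\{2\}$ with one-dimensional torsion cosets are radicals. The classes are needed too, as $X$ and $T$ may both be stable under inversion. In a torus they are usually singletons, cf.\ Proposition \ref{prop:singletons}.

\begin{corollary*}
Let $X$ be as in Theorem \ref{thm:main} and let $K$ be the maximal solvable extension of $F$. There are finitely many connected algebraic subgroups of dimension $N-\dim X$ whose torsion translates contain all but finitely many of the points in $X^{\oa}(K)$ that lie in an algebraic subgroup of this dimension. The same holds for any Galois extension $K/F$ whose finite Galois subextensions do not have arbitrarily large alternating groups as subquotients of their Galois groups.
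\end{corollary*}

For example, only finitely many numbers $t\ne0,\pm1$ that are expressible by radicals satisfy an equation $t^a(1-t)^b(1+t)^c=1$ with $\gcd(a,b,c)=1$.

The surface $C_1\times C_2$ behind Levin's question is degenerate, that is $(C_1\times C_2)^{\oa}=\emptyset$. Our method nevertheless applies to it if the exponents are of comparable size.

\begin{theorem}\label{thm:plane}
Let $C_1,C_2\subset G=\Gm^2$ be geometrically irreducible closed curves defined over $F$, neither of them a coset, and let $\lambda\ge1$. There is a constant $c$ with the following property. If $m$ and $n$ are coprime integers with $c\le m\le n\le\lambda m$, then
\[
\{z\in\Gm^2(\IQbar)\text{ of infinite order};\ z^m\in C_1\text{ and }z^n\in C_2\}
\]
has at most $cn^2$ elements and is $(c,\,n^2/(\log n)^c)$-alternating.
\end{theorem}

Let us compare with earlier work. Bombieri, Masser, and Zannier \cite{BMZ99} bounded the degree of an intersection point from below by combining a height upper bound, the geometry of numbers, and the Lehmer-type estimate of Amoroso and David \cite{AD}. Lemma \ref{lem:degree} is their argument. Ostafe, Sha, Shparlinski, and Zannier \cite{OSSZ} obtained a more precise form of the corollary for curves in $\Gm^N$ when $K/F$ is abelian, and Mello \cite{Mello} considered abelian points in higher dimension. The proof in \cite{OSSZ} needs a gap in the heights of the elements of $K$, and the maximal solvable extension has no such gap.

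The idea of applying a Lehmer-type estimate to several conjugates at once appears in \cite{AD} and in work of Amoroso and Masser \cite{AM}. Amoroso \cite{Amoroso} showed that Galois groups of lacunary polynomials, which correspond to $\dim T=1$, grow faster than any power of the degree. The recent preprint \cite{rootdisc} on heights also draws on primitive permutation groups. When the coefficients are generic, symmetric monodromy is known in many enumerative problems, see Harris \cite{Harris} and Esterov \cite{Esterov}. For us $X$ is fixed and there is no parameter to move.

On the unlikely side, Barroero, Dill, and K\"uhne \cite{BDK} answered Levin's question in abelian varieties, and a proof of the abelian Zilber--Pink Conjecture is given in the preprint \cite{OpenAI}. These works concern subgroups of smaller dimension and we do not use them.

Our new ingredient is an independence statement, Proposition \ref{prop:indep}. It shows that a point of the intersection is multiplicatively related to only boundedly many others, and that pairwise unrelated points are jointly independent. The height lower bounds of Delsinne \cite{Delsinne} and Carrizosa \cite{Carrizosa} then imply that every tuple of unrelated points has a Galois orbit of almost maximal size. Using the classification of finite simple groups we show that this forces large alternating groups.

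Several things remain open. We do not prove that $t=1$, which would make the intersection irreducible. Theorem \ref{thm:plane} does not cover the case $m=1$ that Levin asked about. Complex multiplication is needed for Carrizosa's bound. Finally, our proof uses a compactness argument and gives no value for $c$.

After fixing notation we bound Galois orbits from below in section 3. Section 4 contains the independence statement, and in section 5 we check its hypothesis in the two cases at hand. Section 6 deals with permutation groups. The theorems and the corollary are proved in section 7.

\section{Notation}

All algebraic groups are written multiplicatively. On $\Gm^N$ we let $h(z)$ be the sum of the absolute logarithmic Weil heights of the coordinates of $z$, and we take degrees in $(\IP^1)^N$ with respect to $\mathcal O(1,\dots,1)$. On an abelian variety we take degrees with respect to a symmetric very ample line bundle, and $h$ is its N\'eron--Tate height. On a power $G^s$ we use the product line bundle. So $\deg H^s\ge(\deg H)^s$ for each connected algebraic subgroup $H\subset G$. Only finitely many such $H$ have degree below a given bound.

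For $z\in G(\IQbar)$ let $H_z$ be the identity component of the smallest algebraic subgroup containing $z$. We set $\rk(z)=\dim H_z$ and $\Delta(z)=\deg H_z$. Then $zH_z$ is the smallest torsion coset containing $z$. If $G=\Gm^N$ we also use
\[
\Lambda_z=\{a\in\IZ^N;\ z^a\text{ is a root of unity}\}.
\]
This is a saturated lattice of rank $N-\rk(z)$. Its covolume is $\Delta(z)$ up to a factor bounded above and below in terms of $N$.

\section{Galois Orbits}

\begin{lemma}\label{lem:degree}
Let $B,\epsilon>0$. All $z\in G(\IQbar)$ with $h(z)\le B$ satisfy
\[
[k(z):k]\gg\Delta(z)^{1-\epsilon}.
\]
If $G=\Gm^N$, then $[k(z):k]\gg\Delta(z)/(\log3\Delta(z))^{\kappa}$ where $\kappa$ depends only on $N$. The implied constants do not depend on $z$.
\end{lemma}

\begin{proof}
We may assume $r=\rk(z)\ge1$. In the abelian case the lemma follows from Carrizosa's Th\'eor\`eme 1.15 \cite{Carrizosa}, which gives for every $\eta>0$
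\[
h(z)\gg_\eta\frac{\Delta(z)^{1/r-\eta}}{[k(z):k]^{1/r+\eta}}.
\]

Say $G=\Gm^N$. The function $a\mapsto h(z^a)$ extends to a seminorm on $\IR^N$. It vanishes on $\Lambda_z$ and is at most $B$ times the Euclidean norm. So $h(z^a)\le B\|\bar a\|$, where $\bar a$ is the orthogonal projection of $a$ to $\Lambda_z^\perp$. The projection of $\IZ^N$ is a lattice whose covolume is the inverse of that of $\Lambda_z$. Minkowski's Second Theorem therefore yields multiplicatively independent monomials $\alpha_1,\dots,\alpha_r$ in $z$ with
\[
h(\alpha_1)\cdots h(\alpha_r)\ll\Delta(z)^{-1}.
\]
Let $D$ be the degree of $(\alpha_1,\dots,\alpha_r)$ over the maximal abelian extension of $\IQ$. By Delsinne's Theorem \cite{Delsinne} the product of the heights of $r$ multiplicatively independent numbers is at least $c(r)D^{-1}(\log3D)^{-\kappa(r)}$ with $c(r)>0$. We conclude since $D\le[F:\IQ][k(z):k]$.
\end{proof}

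\section{A Predimension}

We fix a non-principal ultrafilter on the positive integers; ``almost all'' refers to it. Let $\IK$ be the corresponding ultrapower of $\IQbar$. In this section a \emph{group} is a torus if $G$ is a torus and an abelian variety otherwise. Groups, subgroups, and homomorphisms are algebraic and defined over $\IQbar$.

A \emph{sequence} is a sequence $z=(z_i)$ of algebraic points of bounded height in a fixed group. We regard it as a $\IK$-point of that group. A tuple of sequences is again a sequence. An \emph{image} of $z$ is a sequence $\psi(z)$ with $\psi$ a fixed homomorphism. We attach three numbers to $z$:
\begin{itemize}
\item $\td(z)$ is the transcendence degree of $\IQbar(z)$ over $\IQbar$,
\item $\ld(z)$ is the dimension of the smallest subgroup that contains $z_i$ for almost all $i$,
\item $\rk(z)$ is the value taken by $\rk(z_i)$ for almost all $i$.
\end{itemize}
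So $\td(z)$ is the dimension of the locus of $z$, the smallest closed subvariety containing almost all $z_i$. We set
\[
\delta(z)=\td(z)+\rk(z)-\ld(z).
\]
This is a predimension in the sense of Hrushovski \cite{Hrushovski}. Zilber \cite{Zilber} introduced functions of this kind in connection with intersections with tori.

If $f$ is one of these four functions we write $f(z/b)=f(z,b)-f(b)$. We say that $z$ is \emph{algebraic over} $b$ if $\td(z/b)=0$. If $u$ is an image of $b$, then $f(b,u)=f(b)$ and
\begin{equation}\label{eq:mono}
f(z/b)\le f(z/u)\quad\text{for } f\in\{\td,\ld,\rk\}.
\end{equation}
This is clear for $\td$. In the other two cases $f(z/b)$ is the dimension of the kernel of the projection from the subgroup attached to $(z,b)$ onto the one attached to $b$. This kernel embeds in the corresponding kernel for $(z,u)$.

The next proposition is the Zilber--Pink Conjecture for points of bounded height. We claim no novelty for it. In the toric case we include a proof by the methods of \cite{BMZ99,BMZ07}.

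\begin{proposition}\label{prop:zp}
Every sequence $z$ satisfies $\delta(z)\ge0$.
\end{proposition}

\begin{proof}
Suppose $\delta(z)<0$ with $e=\ld(z)$ minimal. After replacing $z$ by a fixed power we may assume that its ambient group $G'$ has dimension $e$. Let $Z$ be the locus of $z$ and $d=\dim Z$. Then $\rk(z_i)<e-d$ for almost all $i$.

If $G'$ is an abelian variety we use Theorem 1.3(i) of Habegger and Pila \cite{HP}. It states that the points of $Z$ of bounded height lying in subgroups of codimension greater than $d$ are covered by finitely many proper subgroups. This contradicts $\ld(z)=e$.

So let $G'=\Gm^e$. Suppose first that $\Delta(z_i)$ is bounded for almost all $i$. Then almost all $H_{z_i}$ equal a fixed subtorus $H$. Torsion points are Zariski dense in the locus of the image of $z$ in $G'/H$. By Laurent's Theorem \cite{Laurent} this locus is a torsion coset, and so it is $G'/H$. Thus $d\ge e-\rk(z)$, a contradiction.

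Hence $\Delta(z_i)\to\infty$ along the ultrafilter. The rank of $\Lambda_{z_i}$ exceeds $d$. So this lattice contains $d$ independent vectors whose norms have product $\ll\Delta(z_i)^{1-1/e}$. They define a subgroup $H_i'\supset H_{z_i}$ of dimension $e-d$, and $z_iH_i'$ is defined over $k$. If $z_i$ were isolated in $Z\cap z_iH_i'$, then B\'ezout's Theorem would give $[k(z_i):k]\ll\Delta(z_i)^{1-1/e}$, against Lemma \ref{lem:degree}. So for almost all $i$ there is an irreducible curve $Y_i\subset Z\cap z_iH_i'$ through $z_i$.

We now use the following consequence of Ax's Theorem, see Corollaire 3.7 in Poizat's paper \cite{Poizat} and also \cite{BMZ07}. There is a finite set $\Phi$ of subtori depending only on $Z$ with this property. If $Y\subset Z$ is irreducible and $\langle Y\rangle$ is the smallest coset containing it, then there are $L\in\Phi$ and an irreducible $Y'$ inside a coset of $L$ with $Y\subset Y'\subset Z$ and
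\[
\dim L-\dim Y'\le\dim\langle Y\rangle-\dim Y.
\]
We apply this to $Y_i$ and may assume that $L$ is independent of $i$. Then $\dim L\ge1$ and $\dim L-\dim Y_i'\le\dim(H_i'\cap L)-1$.

Let $\pi:G'\to G'/L$ be the quotient map. Almost all $z_i$ lie in the open subset of $Z$ on which the fibers of $\pi|_Z$ have the generic local dimension. So $\td(\pi(z))\le d-\dim Y_i'$. We also have $\rk(\pi(z))\le e-d-\dim(H_i'\cap L)$. The sum of these two bounds is at most $e-\dim L-1=\ld(\pi(z))-1$. Thus $\delta(\pi(z))<0$, contradicting the choice of $e$.
\end{proof}

We call $z$ \emph{tight} if $\delta(z)=0$ and \emph{null} if $\rk(z)=0$. Null sequences are tight since $\td\le\ld$. We call sequences $z^{(1)},\dots,z^{(s)}$ \emph{independent} if the rank of the tuple is the sum of their ranks.

\begin{lemma}\label{lem:common}
Let $z$ and $z'$ be tight. Then $(z,z')$ is tight. Moreover, $z$ and $z'$ have a common image $u$ which is tight and satisfies $\td(z/z')=\td(z/u)$. It is null if and only if $z$ and $z'$ are independent.
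\end{lemma}

\begin{proof}
Let $L$ be the identity component of the smallest subgroup containing $(z,z')$, and let $L_1$ and $L_2$ be its projections. Both surject onto $Q=(L_1\times L_2)/L$. A suitable common power of these two maps extends to the ambient groups. After passing to a further power and inverting the second map we get a common image $u$ of $z$ and $z'$ in $Q$ with
\[
\ld(u)=\dim Q=\ld(z)+\ld(z')-\ld(z,z').
\]
In other words $\ld(z/u)=\ld(z/z')$. Proposition \ref{prop:zp} and (\ref{eq:mono}) now give
\[
0\le\delta(z,z')=\delta(z/z')\le\delta(z/u)=-\delta(u)\le0.
\]
So equality holds throughout. This forces $\td(z/z')=\td(z/u)$ and $\rk(z/z')=\rk(z/u)$. The last equality reads $\rk(u)=\rk(z)+\rk(z')-\rk(z,z')$.
\end{proof}

We call a sequence $x$ \emph{simple} if it is tight and not null, and if each image $u$ of $x$ that is not null has the following two properties.
\begin{enumerate}
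\item[(a)] The sequence $u$ is not algebraic over any null sequence.
\item[(b)] If $u$ is tight, then $x$ is algebraic over $u$.
\end{enumerate}

For any sequence $x$ let $L_x$ be the smallest connected subgroup that contains $H_{x_i}$ for almost all $i$. Let $b_x$ be the image of $x$ modulo $L_x$. Then $b_x$ is null, and every null image of $x$ is an image of $b_x$.

\begin{proposition}\label{prop:indep}
\begin{enumerate}
\item[(i)] Two simple sequences $x$ and $y$ fail to be independent if and only if $x$ is algebraic over $y$.
\item[(ii)] Finitely many simple sequences that are pairwise independent are independent.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) let $u$ be the common image from Lemma \ref{lem:common}, so $\td(x/y)=\td(x/u)$. If $u$ is null, this number is positive by (a) applied to $x$ itself. Otherwise it vanishes by (b).

Let $x^{(0)},\dots,x^{(s)}$ be a counterexample to (ii) with $s\ge2$ minimal. We apply Lemma \ref{lem:common} to $x^{(0)}$ and the tight sequence $(x^{(1)},\dots,x^{(s)})$. We get a tight image $u$ of $x^{(0)}$ that is not null, and it has the form
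\[
u=vw
\]
where $v$ is an image of $x^{(1)}$ and $w$ is an image of $(x^{(2)},\dots,x^{(s)})$.

We set $b=(b_{x^{(0)}},b_{x^{(1)}})$. Say $x$ is $x^{(0)}$ or $x^{(1)}$, and $z$ is tight and independent of $x$. Lemma \ref{lem:common} applied to $x$ and $(z,b)$ gives a null image $u'$ of $x$ with $\td(x/z,b)=\td(x/u')$. As $u'$ is an image of $b$, we have $\td(x/z,b)\ge\td(x/b)$ by (\ref{eq:mono}). So $x$ and $z$ are algebraically independent over the algebraic closure $E$ of $\IQbar(b)$ in $\IK$.

By the minimality of $s$ it follows that $u,v,w$ are pairwise algebraically independent over $E$. Let $U,V,W$ be their loci over $E$. Then
\[
\dim U=\td(u/w,b)=\td(v/w,b)=\dim V,
\]
and similarly $\dim U=\dim W$. Moreover, $VW\subset U$. So $Vw'=U$ for all $w'\in W$, and $WW^{-1}$ stabilizes $U$. Therefore $U$ is a coset of a connected subgroup $L$. Like any subgroup of a torus or of an abelian variety over $\IQbar$, it is defined over $\IQbar$.

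The image of $u$ modulo $L$ is algebraic over $b$. It is null by (a), and hence it is an image of $b$. Thus $\ld(u/b)\le\dim L=\td(u/b)$, and we find $\delta(u/b)\ge\rk(u)>0$. But $u$ and $b$ are tight, so $\delta(u/b)=0$ by Lemma \ref{lem:common}. This is a contradiction.
\end{proof}

\section{Simple Sequences}

\begin{lemma}\label{lem:simple1}
Let $X$ be as in Theorem \ref{thm:main} and $r=N-\dim X$. The set $\Sigma$ of algebraic points of $X^{\oa}$ of rank less than $r$ is finite. If $x_i\in X^{\oa}(\IQbar)$ have rank $r$ and $\Delta(x_i)\to\infty$, then $x=(x_i)$ is a simple sequence.
\end{lemma}

\begin{proof}
Habegger \cite{Hab1,Hab2} proved that the points of $X^{\oa}$ of rank at most $r$ have bounded height. Let $x$ be any sequence of such points and let $L\subset G$ be a connected subgroup. No component of $X\cap x_iL$ through $x_i$ is anomalous. So if the image of $x$ in $G/L$ is algebraic over a sequence $b$, then
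\begin{equation}\label{eq:oa}
\td(x/b)\le\max\{0,\ \dim L-r\}.
\end{equation}
For given $b$ we may take as $L$ the identity component of the kernel described after (\ref{eq:mono}). This yields
\begin{equation}\label{eq:oa2}
\td(x/b)\le\max\{0,\ \ld(x/b)-r\}.
\end{equation}

With $b$ trivial we see that $\delta(x)\le\rk(x)-r$ unless almost all $x_i$ coincide. By Proposition \ref{prop:zp} the set $\Sigma$ is finite, and a sequence $x$ as in the statement is tight. It is not null since $r\ge1$.

Let $u=\psi(x)$ be an image that is not null. If $u$ is tight, then $\delta(x/u)=0$ and
\[
\td(x/u)=\ld(x/u)-r+\rk(u)>\ld(x/u)-r.
\]
So $\td(x/u)=0$ by (\ref{eq:oa2}). This proves (b).

For (a) suppose that $u$ is algebraic over a null sequence $b$. We may assume that $b_x$ is an image of $b$. The smallest subgroup containing $(x,b)$ contains $H_{x_i}\times\{1\}$ for almost all $i$. Hence $\ld(x/b)\ge\dim L_x$. Also $\dim L_x>r$, because $\Delta(x_i)\to\infty$. Lemma \ref{lem:common} gives $\delta(x/b)=0$, so
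\[
\td(x/b)=\ld(x/b)-r\ge\dim L_x-r>0.
\]
On the other hand (\ref{eq:oa}) applies to the identity component $L$ of $L_x\cap\ker\psi$. So $L=L_x$. But then $u$ is null, a contradiction.
\end{proof}

For the rest of this section $C_1,C_2$, and $\lambda$ are as in Theorem \ref{thm:plane}. The letters $m$ and $n$ denote coprime positive integers with $m\le n\le\lambda m$. A \emph{solution} is a point $z\in\Gm^2(\IQbar)$ with $x=z^m\in C_1$ and $y=z^n\in C_2$. By Laurent's Theorem \cite{Laurent} each of the two curves has only finitely many points in a given subgroup of finite rank.

\begin{lemma}\label{lem:height}
There is a constant $B$ such that all solutions with $m\ge B$ satisfy $h(x,y)\le B$.
\end{lemma}

\begin{proof}
Otherwise there are solutions along which $m\to\infty$ and $h(x)\to\infty$. We may assume that $n/m$ converges to some $\alpha\in[1,\lambda]$. We may also assume that the points $(x,y)$ lie in an irreducible $Z\subset C_1\times C_2$ and eventually leave each proper closed subset of $Z$. Note that $\dim Z\ge1$. For integers $p,q$ and $j\in\{1,2\}$ the coordinates satisfy
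\begin{equation}\label{eq:pq}
h(y_j^qx_j^{-p})=|qn/m-p|\,h(x_j).
\end{equation}

Suppose $Z$ is a curve. On a curve, heights of values of rational functions are asymptotically proportional to their degrees. So (\ref{eq:pq}) gives $\deg(y_j^qx_j^{-p})=|q\alpha-p|\deg x_j$ for all $p,q$. Letting $p/q\to\alpha$ we see that the divisor of $y_j$ is $\alpha$ times that of $x_j$. So $\alpha=p/q$ is rational and $y^qx^{-p}$ is a constant $\gamma$ on $Z$. Now $z^{nq-mp}=\gamma$, and $nq\ne mp$ for large $m$. Hence $x$ lies in the division group of $\gamma$ and thus in a finite subset of $C_1$. This is a contradiction.

Suppose $Z=C_1\times C_2$. Let $q$ be a positive integer, $p=\lceil\alpha q\rceil$, and $\varphi(x,y)=y^qx^{-p}$. The Newton polygons of the cycles $[p]_*C_1$ and $[q]_*C_2$ are $p$ and $q$ times those of $C_1$ and $C_2$, which are two-dimensional. So $\varphi:Z\to\Gm^2$ has degree at least $pq$ by Bernstein's Theorem.

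Let $A$ be the pull-back of $\mathcal O(1,1)$ from $\IP^2\times\IP^2$ and let $L=\varphi^*\mathcal O_{\IP^2}(1)$, both on a smooth projective model of $Z$ on which these maps are morphisms. They are nef, with $L^2\ge pq$ and $L\cdot A\ll p+q$. By Siu's Theorem, Theorem 2.2.15 \cite{Lazarsfeld}, the class $L-\tau A$ is big if $L^2>2\tau L\cdot A$. So there is $c>0$ independent of $q$ such that
\[
h(\varphi(x,y))\ge cq\,h(x)-O_q(1)
\]
on a dense Zariski open subset of $Z$. But (\ref{eq:pq}) gives $h(\varphi(x,y))\le2h(x)$ for large $m$. We obtain a contradiction on fixing $q>2/c$.
\end{proof}

\begin{lemma}\label{lem:simple2}
If $m$ is sufficiently large, then every solution of infinite order has rank $2$. If $z_i$ is a solution of rank $2$ for the pair $(m_i,n_i)$ and $m_i\to\infty$, then $w=(z_i^{m_i},z_i^{n_i})_i$ is a simple sequence in $\Gm^4$.
\end{lemma}

\begin{proof}
Let $z_i$ be any solutions with $m_i\to\infty$. We form $w=(x,y)$ as in the statement. It has bounded height by Lemma \ref{lem:height}. The ratios $n_i/m_i$ take each value only finitely often.

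Suppose $\rk(w)=1$. Then $\ld(w)\le\td(w)+1$ by Proposition \ref{prop:zp}. As $\td(w)=2$ would imply $\ld(w)=4$, we have $\td(w)\le1$ and $\ld(w)\le2$. If $\td(x)=1$, then $\ld(x)=2$. So $y^q=x^A$ for a fixed integer $q\ge1$ and a fixed integer matrix $A$. The matrix $n_iqI-m_iA$ kills $z_i$ and is non-singular for large $i$. So $z_i$ has finite order, a contradiction. Hence $\td(x)=0$, and in the same way $\td(y)=0$. But then $n_ih(x)=m_ih(y)$ for two fixed points $x,y$ and almost all $i$. So both heights vanish, which is again a contradiction. This proves the first claim.

Now suppose $\rk(w)=2$. If $a,a'\in\IZ^2$ are not both zero, then $m_ia+n_ia'\ne0$ for large $i$. So $\psi(w)$ is null only if $\psi$ is trivial. In particular $\ld(w)=4$. By Proposition \ref{prop:zp} we have $\td(w)=2$, and $w$ is tight.

Let $u=\psi_1(x)\psi_2(y)$ be an image of $w$ that is not null. As the curves are not cosets, $\psi_j(C_j)$ is a curve whenever $\psi_j$ is non-trivial. So $\td(u)\ge1$. If $b$ is null, then the common image of $w$ and $b$ in Lemma \ref{lem:common} is trivial. Hence $\td(w/b)=\td(w)$ and so $\td(u/b)=\td(u)\ge1$. This proves (a).

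For (b) we must show that $u$ is not tight if $\td(u)=1$. If one $\psi_j$ is trivial, then $\rk(u)=\ld(u)$ and so $\delta(u)=1$. Otherwise the product of the two curves $\psi_j(C_j)$ is a curve. Their closures are then cosets of the same one-dimensional subtorus, which must contain the images of $\psi_1$ and $\psi_2$. So $\ld(u)=\rk(u)=1$, and again $\delta(u)=1$.
\end{proof}

\section{Permutation Groups}

The next lemma depends on the classification of finite simple groups.

\begin{lemma}\label{lem:primitive}
There are absolute constants $s_0\ge2$ and $n_0$ with the following property. Let $P$ be a primitive permutation group of degree $n\ge n_0$ that does not contain the alternating group. Then there are a non-empty set $S$ of fewer than $s_0$ points and a point outside $S$ whose orbit under the pointwise stabilizer of $S$ has at most $n^{3/4}$ elements.
\end{lemma}

\begin{proof}
By the O'Nan--Scott Theorem \cite{LPS}, the group $P$ is affine, preserves a product structure, is of simple diagonal type, or is almost simple.

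In the affine case the points form a vector space. We take $S=\{0,a,b\}$ with $a,b\ne0$ and $b\ne\pm a$. The stabilizer of $S$ fixes $a+b$.

Suppose $P$ preserves a product structure $\Xi^\ell$ with $\ell\ge2$. The stabilizer of a point permutes the points that differ from it in exactly one coordinate. There are at most $\ell\,\#\Xi\le\sqrt n\log_2n$ of these.

In the diagonal case the points are the cosets of the diagonal in $R^\ell$, with $R$ simple and non-abelian and $\ell\ge2$. The stabilizer of the trivial coset acts through $\mathrm{Aut}(R)\times\Sym(\ell)$. If $\ell\ge3$, we use the cosets of tuples with exactly one non-trivial entry. They form an invariant set with at most $\ell\,\#R\le\sqrt n(1+\log_2n)$ elements. If $\ell=2$, we identify the points with $R$, on which the stabilizer acts by automorphisms and inversion. We take $S=\{1,a\}$ with $a^2\ne1$. Its stabilizer fixes $a^{-1}$.

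Let $P$ be almost simple. Liebeck and Shalev \cite{LS} proved that some set of absolutely bounded size has trivial pointwise stabilizer, unless the action is standard. This means one of two things. Either the socle is $\Alt(e)$ and the points are subsets or partitions of $\{1,\dots,e\}$. Or the socle is a classical group and the points are subspaces of its natural module, or pairs of subspaces of different dimensions. Here a symplectic group in characteristic $2$ may be regarded as an orthogonal group in odd dimension.

In the first case $e$ is large and $P\subset\Sym(e)$. The stabilizer of a point permutes the other points that arise from it by a transposition. For subsets of size $2$ or $e-2$ there are at most $2e$ of these and $n=\binom e2$. Otherwise there are at most $e^2$ and $n\ge\binom e3$, since the natural action is excluded. Both bounds are at most $n^{3/4}$ for large $e$.

In the second case let $V=\mathbf F_q^e$ be the natural module and $p$ its characteristic. The minimal degrees of the classical groups are listed in Table 5.2.A of \cite{KL}. They show that $n\ge q^{1/2}$ always, and that $n\ge q^{e/2}$ for large $e$. Let $e_0$ be a large absolute constant. If $e\le e_0$, then $\#P\le n^C$ with $C$ absolute. Fixing one point after another, we reach an orbit of size at most $n^{3/4}$ within $2C$ steps.

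Suppose $e>e_0$. A subgroup of index at most $2$ in $P$ acts by semilinear maps. We view each point as an ordered pair $(U_1,U_2)$ of subspaces, possibly equal. A Sylow $p$-subgroup $Q$ of the socle acts linearly on $V$. It is generated by root elements $g$, and for these $g-1$ has rank at most $4$. The nilpotency class of $Q$ tends to infinity with $e$. So $Q$ does not embed in a power of $\Sym(127)$, and some point $\omega$ has a $Q$-orbit of size at least $128$.

If a subgroup $K\subset Q$ satisfies $K\omega\ne Q\omega$, then adjoining a suitable root element enlarges the orbit of $\omega$. Its size is a power of $p$, so it at least doubles. Hence some $K$ generated by at most $7$ root elements satisfies $\#K\omega\ge128$. This group acts trivially on a subspace $I$ of codimension at most $28$, and on $V/J$ for a subspace $J$ of dimension at most $28$. So $U\cap I\subset gU\subset U+J$ for all $g\in K$ and all subspaces $U$.

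Let $I_j$ be the intersection and $J_j$ the sum of the $j$-th entries of the points in $K\omega$. We have shown $\dim J_j/I_j\le56$ for $j=1,2$. Adding one point at a time, we find a set $S\subset K\omega$ of at most $113$ points with the same intersections and sums. There is a point in $K\omega\smallsetminus S$. A semilinear map fixing $S$ pointwise sends it to a pair with $I_j\subset U_j\subset J_j$. So its orbit under the stabilizer of $S$ in $P$ has at most $2q^{2\cdot56^2}$ elements. This is at most $n^{3/4}$ if $e_0$ is large enough.
\end{proof}

\begin{proposition}\label{prop:group}
Let $M$ exceed a suitable absolute constant and let $1\le R\le M^{1/5}$. Let $\Gamma$ be a group of permutations of a set $\Pi$ with $\#\Pi\le M$. Suppose that for $1\le s\le s_0$ each orbit of $\Gamma$ on $s$-tuples of distinct elements has size at least $M^s/R$. Then $\Pi$ has an invariant partition into parts $\Pi_1,\dots,\Pi_t$ of size at least $M/R$ such that $\Gamma\supset\Alt(\Pi_1)\times\cdots\times\Alt(\Pi_t)$.
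\end{proposition}

\begin{proof}
A tuple of length $s-1$ has at most $M^{s-1}$ translates. So the hypothesis implies the following.
\begin{itemize}
\item[$(*)$] If $\#S<s_0$, then each orbit on $\Pi\smallsetminus S$ of the pointwise stabilizer of $S$ has size at least $M/R\ge M^{4/5}$.
\end{itemize}
In each orbit of $\Gamma$ we choose a block of imprimitivity that is minimal among those with more than one element; it may be the whole orbit. The translates of these blocks form an invariant partition $\Pi_1,\dots,\Pi_t$. By $(*)$ with $\#S=1$ each part has size at least $M/R$. So $t\le R$.

By minimality the stabilizer of $\Pi_i$ induces a primitive group $P_i$ on $\Pi_i$. An element of $\Gamma$ fixing a point of $\Pi_i$ stabilizes $\Pi_i$. So $(*)$ and Lemma \ref{lem:primitive} show that $P_i\supset\Alt(\Pi_i)$.

The subgroup of $\Gamma$ stabilizing all parts is normal of index at most $t!$. Its image in $P_i$ is therefore normal and non-trivial, and so it contains $\Alt(\Pi_i)$. Let $K$ be its commutator subgroup. Then $K$ is normal in $\Gamma$, lies in $\prod_i\Alt(\Pi_i)$, and surjects onto each factor. A subgroup of a product of perfect groups that surjects onto each pair of factors is the whole product, cf.\ Lemma 3.3 \cite{Ribet}. So it suffices to treat pairs.

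Suppose $K$ does not surject onto $\Alt(\Pi_i)\times\Alt(\Pi_j)$ with $i\ne j$. By Goursat's Lemma its image is the graph of an isomorphism. As the degrees exceed $6$, this isomorphism comes from a bijection $\Pi_i\to\Pi_j$. So the stabilizer $K_\omega$ of a point $\omega\in\Pi_i$ fixes a point $\omega'\in\Pi_j$.

The index of $K_\omega$ in $K$ is at most $M$, whereas the stabilizer of two points of one part has index at least $(M/R)(M/R-1)>M$. So $K_\omega$ has at most $t$ fixed points. They are permuted by $\Gamma_\omega$. Hence the $\Gamma_\omega$-orbit of $\omega'$ has size at most $t<M/R$, contradicting $(*)$.
\end{proof}

\section{Proof of the Theorems}

In both theorems we consider a family of pairs $(H,\Omega)$. Here $H$ is a connected subgroup of fixed dimension $r\ge1$ and degree $\Delta$, and $\Omega$ is a finite Galois stable set of points $x$ with $H_x=H$.

For Theorem \ref{thm:main} we take $\Sigma$ from Lemma \ref{lem:simple1} and $\Omega=(X^{\oa}\cap T)\smallsetminus\Sigma$. We let $H$ be the subgroup of which $T$ is a coset. The points of $\Omega$ are isolated in $X\cap T$, so $\#\Omega\ll\Delta$.

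For Theorem \ref{thm:plane} we take $m$ large. The map $z\mapsto(z^m,z^n)$ is an isomorphism from $\Gm^2$ onto a subtorus $H\subset\Gm^4$ with $n^2\ll\Delta\ll n^2$. We let $\Omega$ be the image of the set of solutions of infinite order. By Lemma \ref{lem:simple2} its points have rank $2$. The solutions have bounded height by Lemma \ref{lem:height}, so they do not contain a curve. B\'ezout's Theorem gives $\#\Omega\ll mn\ll\Delta$.

In both cases the height is bounded on $\Omega$ independently of the pair. Moreover, if $\Delta_i\to\infty$ and $x_i\in\Omega_i$, then $(x_i)$ is simple by Lemma \ref{lem:simple1} or \ref{lem:simple2}.

For $x,y\in\Omega$ we write $x\sim y$ if $\rk(x,y)<2r$. This relation is reflexive, symmetric, and Galois invariant. We claim that there is a constant $c_1$ such that the following hold whenever $\Delta\ge c_1$.
\begin{enumerate}
\item[(A)] The relation $\sim$ is transitive.
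\item[(B)] Each point is related to at most $c_1$ points.
\item[(C)] If $s\le s_0$, then each $s$-tuple of pairwise unrelated points has rank $sr$.
\end{enumerate}

If (A) failed for pairs of arbitrarily large degree, we would get three simple sequences contradicting Proposition \ref{prop:indep}(i), since being algebraic is transitive. In the same way (C) follows from Proposition \ref{prop:indep}(ii).

If (B) failed for every $c_1$, we would find $\Delta_i\to\infty$ and $y_i\in\Omega_i$ related to at least $i$ points. The sequences $x$ with $x_i\sim y_i$ for all $i$ then define uncountably many $\IK$-points. By Proposition \ref{prop:indep}(i) all of them are algebraic over the countable field $\IQbar(y)$, which is absurd. This proves the claim.

Let $\Pi$ be the set of equivalence classes and let $\Gamma$ be the permutation group induced on it by $\Gal(\IQbar/k)$. We fix $c_2\ge1$ with $\#\Omega\le M=c_2\Delta$. Consider $s\le s_0$ distinct classes and a tuple $x$ of representatives. Then $H_x\subset H^s$, and equality holds by (C). So $\Delta(x)\ge\Delta^s$. By (B) the $\Gamma$-orbit of the tuple of classes has at least $[k(x):k]/c_1^s$ elements.

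We apply Lemma \ref{lem:degree} in the $s$-th power of the ambient group. For large $\Delta$ it shows that this orbit has size at least $M^s/R$. Here we may take $R=\Delta^\epsilon$, where we assume $\epsilon\le1/5$. In the toric case we may take $R=(\log\Delta)^{c_3}$ with a suitable constant $c_3$. By Proposition \ref{prop:group} the set $\Omega$ is $(c_1,\Delta/R)$-alternating. Theorems \ref{thm:main} and \ref{thm:plane} follow. \qed

\begin{proof}[Proof of the corollary]
Let $x\in X^{\oa}(K)\smallsetminus\Sigma$ have rank $N-\dim X$. Let $K_0\subset K$ be the Galois closure of $F(x)$ over $F$. If $\Delta(x)$ is large we apply Theorem \ref{thm:main} to $T=xH_x$ with $\epsilon=1/2$. The permutation group induced on the orbit of the class of $x$ contains an alternating group of degree at least $\Delta(x)^{1/2}$. This permutation group is a quotient of $\Gal(K_0k/k)$, which embeds in $\Gal(K_0/F)$. By the hypothesis on $K$ the degree $\Delta(x)$ is bounded. So there are only finitely many possibilities for $H_x$.
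\end{proof}

We end by showing that the classes are usually trivial in a torus.

\begin{proposition}\label{prop:singletons}
In Theorem \ref{thm:main} let $G=\Gm^N$. Suppose that the identity is the only map $x\mapsto\zeta x^{\pm1}$ with $\zeta$ of finite order that preserves $X$. Consider the subtori $H$ having a torsion coset $T$ for which $\Omega$ contains two distinct related points. Their tangent spaces are not Zariski dense in the Grassmannian of $r$-planes in $N$-space.
\end{proposition}

\begin{proof}
Otherwise there are subtori $H_i$ whose tangent spaces eventually leave each proper closed subset defined over $\IQbar$, and related points $x_i\ne y_i$ in $\Omega_i$. Then $\Delta_i\to\infty$, so $x$ and $y$ are simple. We have $\ld(x)=\ld(y)=N$. As both sequences are tight, both have locus $X$.

Lemma \ref{lem:common} gives a tight common image $u=\psi(x)=\psi'(y)$ that is not null. By (b) we have $\td(u)=\dim X$. If $e=\ld(u)$ is the rank of $\psi$, then $\rk(u)=\min\{r,e\}$ by the choice of the $H_i$. So $\dim X+\min\{r,e\}=e$, which forces $e=N$.

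It follows that $y^q=\varphi(x)$ for an integer $q\ge1$ and an isogeny $\varphi$ of $G$. This isogeny preserves almost all $H_i$. So its differential preserves every $r$-plane, and $\varphi$ is the $p$-th power map $[p]$ for an integer $p\ne0$. Thus $[q]X=[p]X$, and $[q^j]X=[p^j]X$ for all $j\ge1$.

The stabilizer of $X$ is finite because $X^{\oa}\ne\emptyset$. So the degree of $[a]X$ is $|a|^{\dim X}$ up to a bounded factor, and we conclude that $p=\pm q$. Hence $y=\zeta x^{\pm1}$ with $\zeta^q=1$. The map $x\mapsto\zeta x^{\pm1}$ preserves $X$ and is not the identity, a contradiction.
\end{proof}

\end{document}
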